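\documentclass[twoside,notitlepage,12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{ex}[tw]{Example}

\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Pee}{\mathcal P}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\subs}{\subseteq}
\newcommand{\hh}[1]{\ensuremath{(\mathfrak H_{#1})}}
\newcommand{\hw}{\ensuremath{(\mathfrak H_3^-)}}

\title{Transfinite injectivity and retracts of \fra\ limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
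\maketitle

\begin{abstract}
Kubi\'s proved that, under three amalgamation axioms, the retracts of a \fra\ limit are the injective objects. We characterize the retracts without any of these axioms, by a transfinite hierarchy whose first level is injectivity. We also show that the hierarchy cannot be avoided. For $n\geqslant4$ the retracts of the complement of the $K_n$-free Henson graph form a complete analytic set, while for every other countable ultrahomogeneous graph they have an explicit Borel description. Finally, we weaken the main axiom of Kubi\'s, and prove that the \fra\ classes for which his conclusion holds form a $\mathbf\Pi^1_2$-complete set.
\end{abstract}

\tableofcontents

\section{Introduction}

A \fra\ limit contains a copy of every countable structure built from its finitely generated pieces, but usually only some of these structures are images of idempotent endomorphisms. Bonato and Deli\'c~\cite{BD} showed that a countable graph is isomorphic to a retract of the random graph if and only if each finite set of its vertices has a common neighbour. At the other extreme, Mudrinski~\cite{Mud} showed that the universal homogeneous $K_n$-free graph $H_n$ of Henson~\cite{Hen} has no proper retracts.

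\begin{center}***\end{center}

Dolinka~\cite{Dol} extended the first of these results to a range of \fra\ classes. Kubi\'s~\cite{Kub} then proved a general theorem about a pair of categories $\fK\subs\fL$, thought of as embeddings and homomorphisms. Suppose that the pair has the amalgamation, mixed amalgamation and amalgamated extension properties, which are the axioms \hh1, \hh2, \hh3 recalled in Section~\ref{smain}. Then the retracts of the \fra\ limit are exactly the $\fK$-injective objects. Pech and Pech~\cite{PP} imposed injectivity and amalgamated extension on a single target structure, and showed that these conditions describe the images of \emph{universal homogeneous} retractions. Ma\v sulovi\'c~\cite{Mas} approached the problem through Kat\v etov functors, and Lupini~\cite{Lup} proved a version for metric structures. Each of these results restricts either the class or the kind of retraction.

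The purpose of this note is to settle what happens when the axioms are removed. We prove the following.

\begin{enumerate}
\item[(1)] For an arbitrary pair with a \fra\ sequence, the retracts are the objects that are $\alpha$-injective for every ordinal $\alpha$ (Theorem~\ref{tmain}). Under \hh1 and \hh2, $1$-injectivity is $\fK$-injectivity.
\item[(2)] In the theorem of Kubi\'s, \hh3 can be replaced by a strictly weaker axiom. The weaker axiom is necessary and sufficient for all partial retractions onto injective objects to extend (Theorem~\ref{tweak}).
\item[(3)] If either \hh2 or \hh3 is dropped, the retracts may form a complete analytic set, even in a finite relational language (Theorems~\ref{tfour} and~\ref{tfree}). So no countable part of the hierarchy, and no other Borel condition, can replace the condition in (1). We also determine for which ultrahomogeneous graphs this happens (Corollary~\ref{cgraphs}).
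\item[(4)] Among \fra\ classes satisfying \hh2, those whose injective objects are all retracts form a $\mathbf\Pi^1_2$-complete set (Theorem~\ref{tpairs}). So no Borel, or even $\mathbf\Sigma^1_2$, axiom is necessary and sufficient for the conclusion of Kubi\'s's theorem.
\end{enumerate}

The hierarchy in (1) applies a classical idea, the approximation of game formulas due to Svenonius~\cite{Sve} and Vaught~\cite{Vau}. The proof of (1) is a short back-and-forth argument, and most of the work goes into showing that the result is optimal. Endomorphisms of the complements of Henson graphs were studied in~\cite{Mud}; we know of no earlier description of their retracts. For descriptive set theory we refer to~\cite{Kec}.

\subsection{Categories of sequences}

We use the notation of~\cite{Kub}. Throughout, $\fK\subs\fL$ are small categories with the same objects. A class of structures is tacitly replaced by a set of representatives. Composition is written as juxtaposition.

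A \emph{sequence} $X$ consists of objects $x_n$ and commuting $\fK$-arrows $x_n^m\colon x_n\to x_m$ for $n\leqslant m<\omega$. An arrow from an object $a$ to $X$ is represented by an $\fL$-arrow $a\to x_n$. Two representatives are identified if they become equal in some $x_m$. The identity of $x_n$ represents the arrow $x_n^\infty\colon x_n\to X$. An arrow $F\colon X\to Y$ is a family of arrows $F_n\colon x_n\to Y$ with $F_mx_n^m=F_n$, and it suffices to specify $F_n$ for infinitely many $n$. This defines the category $\sigma(\fK,\fL)$. The arrows all of whose components have representatives in $\fK$ form the subcategory $\sigma\fK$.

For a class of finitely generated structures we take $\fK$ to be the embeddings and $\fL$ the homomorphisms. Then $\sigma\fK$ and $\sigma(\fK,\fL)$ describe the embeddings and the homomorphisms between unions of chains.

\subsection{\fra\ sequences}

A sequence $U$ is \emph{\fra}~\cite{KubF} if it satisfies the following conditions.
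\begin{enumerate}
\item[(F1)] Each object has a $\fK$-arrow into some $u_j$.
\item[(F2)] For each $\fK$-arrow $k\colon u_j\to b$ there are $j'>j$ and a $\fK$-arrow $\ell\colon b\to u_{j'}$ with $\ell k=u_j^{j'}$.
\end{enumerate}
For a \fra\ class, any chain of finitely generated substructures exhausting the \fra\ limit is such a sequence.

\section{Main result}\label{smain}

The axioms of~\cite{Kub}, apart from our standing assumption on objects, are as follows.
\begin{enumerate}
\item[\hh1] $\fK$ has the joint embedding and amalgamation properties.
\item[\hh2] Given $i\colon c\to a$ in $\fK$ and $f\colon c\to b$ in $\fL$, there are $k\colon b\to w$ in $\fK$ and $g\colon a\to w$ in $\fL$ with $gi=kf$.
\item[\hh3] Given $i\colon c\to a$, $j\colon c\to b$ in $\fK$ and $f\colon a\to x$, $g\colon b\to x$ in $\fL$ with $fi=gj$, there are $k\colon a\to w$, $\ell\colon b\to w$, $e\colon x\to y$ in $\fK$ and $h\colon w\to y$ in $\fL$ with $ki=\ell j$, $hk=ef$ and $h\ell=eg$.
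\end{enumerate}
A sequence $X$ is \emph{$\fK$-injective} if every arrow $a\to X$ extends along every $\fK$-arrow $a\to b$. None of the axioms is assumed unless we say so.

\begin{df}
A \emph{partial retraction} onto $X$ is a triple $\pi=\langle n,s,p\rangle$, where $s\colon x_n\to w$ is a $\fK$-arrow and $p\colon w\to X$ satisfies $ps=x_n^\infty$. We call $n$ the \emph{index} of $\pi$.

A \emph{task} for $\pi$ is a pair $\langle m,k\rangle$, where $m\geqslant n$ and $k\colon w\to b$ is a $\fK$-arrow. A \emph{solution} of this task is a partial retraction $\langle m,s',p'\rangle$, with $s'\colon x_m\to w'$, for which some $\fK$-arrow $\ell\colon b\to w'$ makes the following diagram commute.
$$\xymatrix{
x_n \ar[r]^s \ar[d]_{x_n^m} & w \ar[d]_{\ell k} \ar[dr]^p & \\
x_m \ar[r]_{s'} & w' \ar[r]_{p'} & X
}$$
A family $\Pee$ of partial retractions is \emph{extensible} if every task for every member of $\Pee$ has a solution in $\Pee$.
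\end{df}

Thus a task asks us to enlarge the domain and the set of fixed points at the same time.

\begin{df}
Let $\Pee_0(X)$ be the set of all partial retractions onto $X$. Let $\Pee_{\alpha+1}(X)$ consist of those $\pi\in\Pee_\alpha(X)$ all of whose tasks have solutions in $\Pee_\alpha(X)$. At limit ordinals take intersections. We say that $X$ is \emph{$\alpha$-injective} if $\Pee_\alpha(X)$ has members of arbitrarily large index.
\end{df}

The sets $\Pee_\alpha(X)$ decrease, so they stabilize at a set $\Pee_\infty(X)$. If $\fL$ is countable, this happens at a countable ordinal. The set $\Pee_\infty(X)$ is extensible, and by induction on $\alpha$ it contains every extensible family.

Let $U$ be a \fra\ sequence. We say that $\langle n,s,p\rangle$ \emph{extends to a retraction of $U$} if there are $\sigma\fK$-arrows $J\colon X\to U$, $e\colon w\to U$ and an arrow $R\colon U\to X$ such that
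\begin{equation}\label{eext}
RJ=\id_X,\qquad es=Jx_n^\infty,\qquad Re=p.
\end{equation}

\begin{lm}\label{lzig}
Every member of an extensible family extends to a retraction of $U$.
\end{lm}

\begin{proof}
Let $\Pee$ be extensible and let $\pi_0=\langle n,s_0,p_0\rangle\in\Pee$, with $s_0\colon x_n\to w_0$. By (F1), choose a $\fK$-arrow $e_0\colon w_0\to u_{j_0}$.

Suppose that $\pi_i=\langle n+i,s_i,p_i\rangle\in\Pee$ and a $\fK$-arrow $e_i\colon w_i\to u_{j_i}$ have been chosen. Solving the task $\langle n+i+1,e_i\rangle$ gives $\pi_{i+1}\in\Pee$ and a $\fK$-arrow $\ell_i\colon u_{j_i}\to w_{i+1}$. Then (F2) gives $j_{i+1}>j_i$ and a $\fK$-arrow $e_{i+1}\colon w_{i+1}\to u_{j_{i+1}}$. These arrows satisfy
$$s_{i+1}x_{n+i}^{n+i+1}=\ell_ie_is_i,\qquad p_{i+1}\ell_ie_i=p_i,\qquad e_{i+1}\ell_i=u_{j_i}^{j_{i+1}}.$$

Put $J_{n+i}=u_{j_i}^\infty e_is_i$ and $R_{j_i}=p_{i+1}\ell_i$. By the first and third equations, the arrows $J_{n+i}$ define a $\sigma\fK$-arrow $J\colon X\to U$. By the second and third, the arrows $R_{j_i}$ define an arrow $R\colon U\to X$. Moreover,
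$$RJ_{n+i}=p_{i+1}\ell_ie_is_i=p_is_i=x_{n+i}^\infty,$$
so $RJ=\id_X$. Finally, $e=u_{j_0}^\infty e_0$ satisfies $es_0=J_n$ and $Re=p_0$.
\end{proof}

\begin{tw}\label{tmain}
Let $\fK\subs\fL$ be any two categories with the same objects, let $U$ be a \fra\ sequence in $\fK$, and let $X$ be a sequence in $\fK$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is $\alpha$-injective for every ordinal $\alpha$.
\item[(b)] There is a nonempty extensible family of partial retractions onto $X$.
\item[(c)] There are $J\colon X\to U$ in $\sigma\fK$ and $R\colon U\to X$ in $\sigma(\fK,\fL)$ with $RJ=\id_X$.
\end{enumerate}
If $\fL$ is countable, it suffices to take $\alpha<\omega_1$ in {\rm(a)}. If $\fK$ has the amalgamation property, then $\Pee_\infty(X)$ is exactly the set of partial retractions that extend to retractions of $U$.
\end{tw}

\begin{proof}
(a)$\implies$(b) Take $\Pee_\infty(X)$. Only the ordinal at which the hierarchy stabilizes is used, which also proves the statement about countable $\fL$.

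(b)$\implies$(c) This is Lemma~\ref{lzig}.

(c)$\implies$(a) Let $\Pee$ consist of all triples $\langle n,s,Ru_j^\infty\rangle$ such that $s\colon x_n\to u_j$ is a $\fK$-arrow representing $Jx_n^\infty$. These are partial retractions, and all indices occur. It suffices to show that $\Pee$ is extensible.

Take a task $\langle m,k\rangle$ for such a triple. By (F2) there is a $\fK$-arrow $\ell\colon b\to u_{j'}$ with $\ell k=u_j^{j'}$. After increasing $j'$, we can represent $Jx_m^\infty$ by a $\fK$-arrow $s'\colon x_m\to u_{j'}$. Both $s'x_n^m$ and $\ell ks$ represent $Jx_n^\infty$, so after increasing $j'$ again they are equal. Then $\langle m,s',Ru_{j'}^\infty\rangle\in\Pee$ solves the task.

For the last statement, one inclusion is Lemma~\ref{lzig}. Suppose that $\pi=\langle n,s,p\rangle$ satisfies~\eqref{eext}, and take a task $\langle m,k\rangle$ for $\pi$. Amalgamating $k$ with a representative of $e$ and applying (F2), we obtain a $\fK$-arrow $\ell\colon b\to u_{j'}$ such that $\ell k$ represents $e$. The preceding argument again gives a solution in $\Pee$. Hence $\Pee\cup\{\pi\}$ is extensible and $\pi\in\Pee_\infty(X)$.
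\end{proof}

For classes of structures, a homomorphism with a left inverse is an embedding. So (c) just says that $X$ is isomorphic to a retract of $U$. For abstract categories one may also want to allow an arbitrary $J$ in (c). The theorem and its proof remain valid word for word if the arrows $s$ and $s'$ are allowed to lie in $\fL$ as well.

\subsection{The first level of the hierarchy}

\begin{prop}\label{pone}
Assume \hh1 and \hh2. Then a sequence is $1$-injective if and only if it is $\fK$-injective.
\end{prop}

\begin{proof}
Let $X$ be $\fK$-injective and let $\langle m,k\rangle$ be a task for $\langle n,\id,x_n^\infty\rangle$. Amalgamation gives $\fK$-arrows $\ell,s'$ with $\ell k=s'x_n^m$. Extend $x_m^\infty$ along $s'$ to an arrow $p'$. Then $\langle m,s',p'\rangle$ is a solution.

Conversely, let $X$ be $1$-injective, let $i\colon a\to b$ be in $\fK$, and let $f\colon a\to X$. Write $f=x_n^\infty f_0$, where $n$ is the index of some $\langle n,s,p\rangle\in\Pee_1(X)$. By \hh2 there are $k\in\fK$ and $g\in\fL$ with $gi=ksf_0$. A solution of the task $\langle n,k\rangle$ gives $\ell$ and $p'$ with $p'\ell k=p$. Hence $(p'\ell g)i=psf_0=f$.
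\end{proof}

Let \hw\ be the special case of \hh3 in which $x=b$ and $g=\id_b$. It concerns only arrows $f\colon a\to b$ with $fi=j$.

\begin{tw}\label{tweak}
Assume \hh1 and \hh2, and let $U$ be a \fra\ sequence. Then \hw\ holds if and only if every partial retraction onto every $\fK$-injective sequence extends to a retraction of $U$. In this case the following are equivalent for a sequence $X$: it is $\fK$-injective; it satisfies condition {\rm(c)} of Theorem~\ref{tmain}; it is a retract of $U$ in $\sigma(\fK,\fL)$.
\end{tw}

\begin{proof}
Assume \hw\ and let $X$ be $\fK$-injective. By Lemma~\ref{lzig}, it suffices to show that $\Pee_0(X)$ is extensible. Take a task $\langle m,k\rangle$ for $\langle n,s,p\rangle$. Extend $p$ along $k$ to $q\colon b\to X$. Represent $q$ by $f\colon b\to x_r$, with $r\geqslant m$ so large that $fks=x_n^r$. Applying \hw\ to $ks$, $x_n^r$ and $f$, we obtain $\fK$-arrows $\ell\colon b\to w'$, $t\colon x_r\to w'$, $e\colon x_r\to y$ and an $\fL$-arrow $h\colon w'\to y$ such that
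$$\ell ks=tx_n^r,\qquad h\ell=ef,\qquad ht=e.$$
Choose $P\colon y\to X$ with $Pe=x_r^\infty$, and put $s'=tx_m^r$, $p'=Ph$. Then $p's'=x_m^\infty$, $s'x_n^m=\ell ks$ and $p'\ell k=qk=p$. So the task is solved.

For the converse, take $i\colon c\to a$, $j\colon c\to b$ in $\fK$ and $f\colon a\to b$ with $fi=j$. Use (F1) to form a sequence $X$ of the form $c\to b\to u_l\to u_{l+1}\to\cdots$ whose first arrow is $j$. It is isomorphic to $U$, so it is $\fK$-injective by Theorem~\ref{tmain} and Proposition~\ref{pone}. The partial retraction $\langle0,i,x_1^\infty f\rangle$ extends to a retraction, hence belongs to $\Pee_\infty(X)$. Solving the task $\langle1,\id_a\rangle$ gives $\fK$-arrows $k\colon a\to w$, $\ell\colon b\to w$ and an arrow $p'\colon w\to X$ with
$$ki=\ell j,\qquad p'k=x_1^\infty f,\qquad p'\ell=x_1^\infty.$$
For large $r$, a representative $h\colon w\to x_r$ of $p'$ satisfies $hk=x_1^rf$ and $h\ell=x_1^r$. This is \hw\ with $e=x_1^r$.

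Finally, if $X$ is $\fK$-injective, extending $\langle0,\id,x_0^\infty\rangle$ gives (c). Conversely, $U$ is $\fK$-injective, and hence so are its retracts in $\sigma(\fK,\fL)$.
\end{proof}

This contains the main theorem of~\cite{Kub}. The next example shows that it is more general.

\begin{ex}
Consider finite graphs that are disjoint unions of a clique with a loop at each vertex and a loopless graph with all degrees at most $1$. Call the neighbour of a loopless vertex its \emph{mate}. This is a \fra\ class. To amalgamate, identify the mates of common vertices and join all looped vertices.

Axiom \hh2 is checked one new vertex at a time. The mate of $u$ is sent to $f(u)$ if $f(u)$ has a loop, and otherwise to the mate of $f(u)$, which is added if necessary. Any other new vertex is sent to a new looped vertex.

Suppose that $f\colon a\to b$ fixes a common subgraph $c$. If $v\in a\setminus c$ is the mate of $u\in c$, then $f(v)$ is the mate of $u$ in $b$. Hence $f\cup\id_b$ is a homomorphism on the amalgam described above, and \hw\ holds.

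Now let $c=\{u\}$, let $a=b$ be a loopless edge $uv$, and let $x$ be the looped clique on $\{0,1\}$. Put $f(u)=g(u)=f(v)=0$ and $g(v)=1$. Every amalgam identifies the two copies of $v$, so \hh3 fails. The same diagram violates the amalgamation condition of~\cite{PP} for every target with two loops.
\end{ex}

\subsection{Complexity of the levels}

Suppose that $\fL$ is countable. Identifying $X$ with $(x_n^{n+1})_{n<\omega}$, we regard the sequences as a closed subset of $\fK^\omega$, where $\fK$ is discrete.

\begin{prop}\label{pborel}
For each $\alpha<\omega_1$, the set of $\alpha$-injective sequences is Borel.
\end{prop}

\begin{proof}
Code a partial retraction by $n$, $s$, a number $r$ and a representative $w\to x_r$ of $p$. There are countably many codes and countably many tasks. For fixed codes $\tau,\tau'$ and a fixed task, the statements ``$\tau$ codes a partial retraction onto $X$'' and ``$\tau'$ codes a solution of the task for $\tau$'' are open conditions on $X$, since each is witnessed in some $x_l$. By induction on $\alpha$, the statement ``$\tau$ codes a member of $\Pee_\alpha(X)$'' is Borel. The claim follows.
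\end{proof}

\section{Applications}

From now on, a countable relational structure $X$ is identified with a chain $x_0\subs x_1\subs\cdots$ of finite substructures exhausting it. A partial retraction of index $r$ is then a finite extension $w$ of $x_r$ together with a homomorphism $p\colon w\to X$ fixing $x_r$. We rename points so that $w\cap X=x_r$.

In the Polish space of structures on a fixed countable set, those isomorphic to retracts of a given countable structure form an analytic set. The ill-founded trees on $\omega$ form a complete analytic set~\cite[27.1]{Kec}.

\subsection{Complements of Henson graphs}

In this subsection graphs are simple and $n\geqslant3$. Write $u\simeq v$ if $u$ and $v$ are equal or adjacent. For $z\in X$ put $N[z]=\{y\in X: y\simeq z\}$. The Henson graph $H_n$ is the unique countable $K_n$-free graph with the following \emph{extension property}: if $A,B$ are disjoint finite sets of vertices and $A$ contains no $(n-1)$-clique, then some vertex outside $A\cup B$ is adjacent to all of $A$ and to none of $B$. Enlarging $B$ shows that there are infinitely many such vertices.

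We study the complement $\overline H_n$, but it is easier to work in $H_n$. A map $h$ is a homomorphism between the complements of two graphs if and only if it is \emph{separating}, that is,
$$h(u)\simeq h(v)\implies u\simeq v.$$
Call $X$ a \emph{co-retract} of $H_n$ if the complement of $X$ is isomorphic to a retract of $\overline H_n$.

Let $\fK$ and $\fL$ be the embeddings and the separating maps between finite $K_n$-free graphs. Axiom \hh1 holds. So does \hh2, because new vertices can be sent to distinct new isolated vertices. For the same reason, $X$ is $\fK$-injective whenever, for each finite $F\subs X$, some $z\in X$ satisfies $N[z]\cap F=\emptyset$.

\begin{lm}\label{lnec}
Let $X\subs H_n$ and let $R\colon H_n\to X$ be a separating retraction. The fibres of $R$ are finite. If $v\notin X$, then $v$ is adjacent to every vertex of $N[R(v)]$, and $R(v)$ lies in no $(n-1)$-clique of $X$.
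\end{lm}

\begin{proof}
Each fibre is a clique. If $y\in N[R(v)]$, then $R(y)=y\simeq R(v)$, so $y\simeq v$. Hence an $(n-1)$-clique of $X$ containing $R(v)$ would form an $n$-clique together with $v$.
\end{proof}

\begin{lm}\label{lsuf}
Let $X$ be a countable $K_n$-free graph and let $Z\subs X$ be an infinite set such that:
\begin{enumerate}
\item[(i)] the sets $N[z]$, $z\in Z$, are pairwise disjoint;
\item[(ii)] for each finite $F\subs X$ and all but finitely many $z\in Z$, no $(n-1)$-clique contained in $F\cup N[z]$ meets $N[z]$.
\end{enumerate}
Then $X$ is a co-retract of $H_n$.
\end{lm}

\begin{proof}
Let $p\colon w\to X$ be a partial retraction of index $r$. Define a graph $w^*$ on $w\cup X$ whose edges are those of $w$, those of $X$, and all $vy$ with $v\in w\setminus X$ and $y\in N[p(v)]$. If $y\in x_r$, such an edge already belongs to $w$, because $p$ is separating. Thus $w$ and $X$ are induced subgraphs of $w^*$, and $p\cup\id_X$ is separating on $w^*$.

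Let $\Pee$ consist of the partial retractions for which $p$ maps $w\setminus X$ injectively into $Z$ and $w^*$ is $K_n$-free. This family contains the inclusion of $x_0$. By Theorem~\ref{tmain}, it suffices to show that it is extensible. Every task can be solved by finitely many steps of the following two kinds.

\emph{Adding a vertex.} Let $b=w\cup\{v\}$ be $K_n$-free. Choose $z\in Z\setminus p[w]$ such that $N[z]\cap x_r=\emptyset$ and the conclusion of (ii) holds for $F=x_r$. By (i), $N[z]$ is disjoint from $N[p(u)]$ for all $u\in w\setminus X$. In particular $N[z]$ misses $p[w]$, so setting $p(v)=z$ gives a separating map.

The graph $b^*$ is obtained from $w^*$ by adding $v$, whose neighbours are its neighbours in $b$ and the vertices of $N[z]$. Suppose that $C$ is an $n$-clique of $b^*$. Then $v\in C$. Since $C\not\subs b$, there is $y\in C\cap N[z]$. No $u\in w\setminus X$ is adjacent to $y$, because the neighbours of $u$ in $X$ lie in $x_r\cup N[p(u)]$. So $C\setminus\{v\}$ is an $(n-1)$-clique in $x_r\cup N[z]$ that meets $N[z]$. This contradicts the choice of $z$.

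\emph{Raising the index to $m$.} Replace $w$ by the subgraph of $w^*$ induced on $w\cup x_m$, and extend $p$ by the identity. This does not change $w^*$.
\end{proof}

\begin{tw}\label{tthree}
A countable triangle-free graph is a co-retract of $H_3$ if and only if it is isomorphic to $H_3$ or has infinitely many isolated vertices.
\end{tw}

\begin{proof}
If the set $Z$ of isolated vertices is infinite, Lemma~\ref{lsuf} applies. Conversely, let $R\colon H_3\to X$ be a separating retraction. If $H_3\setminus X$ is finite, then $X$ has the extension property, so $X\cong H_3$. Otherwise Lemma~\ref{lnec} shows that $R[H_3\setminus X]$ is an infinite set of isolated vertices of $X$.
\end{proof}

For instance, an infinite perfect matching is $\fK$-injective but is not a co-retract of $H_3$. So \hh3 cannot simply be omitted from the theorem of Kubi\'s. For larger $n$ much more is true.

\begin{tw}\label{tfour}
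Let $n\geqslant4$. There is a continuous map $T\mapsto X_T$ from trees on $\omega$ to $\fK$-injective $K_n$-free graphs such that $X_T$ is a co-retract of $H_n$ if and only if $T$ is ill-founded. Consequently, the graphs isomorphic to retracts of $\overline H_n$ form a complete analytic set.
\end{tw}

\begin{proof}
The \emph{main} vertices of $X_T$ are:
\begin{itemize}
\item two vertices $o$ and $o'$;
\item all nodes $t\in\omega^{<\omega}$;
\item a set $Q_{s,t}$ of $n-3$ vertices for each unordered pair of incomparable nodes $s,t$.
\end{itemize}
For each main vertex $y$ there is a further set $P_y$ of $n-1$ vertices, with a fixed subset $P_y'$ of size $n-2$. All the sets $Q_{s,t}$ and $P_y$ are pairwise disjoint, and we make each of them a clique. Join each vertex of $Q_{s,t}$ to $s$, $t$ and $o$. Join each main vertex $y\notin T$ to all of $P_y'$. There are no other edges.

The vertex set does not depend on $T$, and $T\mapsto X_T$ is continuous. A clique meeting $P_y$ lies in $P_y$ or in $P_y'\cup\{y\}$. A clique of main vertices has at most $n-2$ elements, since $o$, $o'$ and the nodes are pairwise non-adjacent. Hence $X_T$ is $K_n$-free. Every vertex outside $T$ lies in an $(n-1)$-clique. A finite set misses $P_y\cup\{y\}$ for some $y$, so $X_T$ is $\fK$-injective.

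Suppose that $X_T\subs H_n$ and that $R\colon H_n\to X_T$ is a separating retraction. Let $W$ be the set of common neighbours of $o$ and $o'$ in $H_n$. It is nonempty and disjoint from $X_T$, so $R[W]\subs T$ by Lemma~\ref{lnec}. For $v\in W$ the set $\{o,o',v\}$ contains no triangle. Since $n\geqslant4$, the extension property shows that $v$ has infinitely many neighbours in $W$.

Let $v,v'\in W$ be adjacent. If $s=R(v)$ and $t=R(v')$ were incomparable, Lemma~\ref{lnec} would make both $v$ and $v'$ adjacent to all of $Q_{s,t}$. Then $Q_{s,t}\cup\{o,v,v'\}$ would be an $n$-clique. So $R(v)$ and $R(v')$ are comparable. The node $R(v)$ has finitely many initial segments, and the fibres of $R$ are finite. Therefore every $v\in W$ has a neighbour $v'\in W$ such that $R(v')$ properly extends $R(v)$. Iterating this, we obtain an infinite branch of $T$.

Conversely, let $Z$ be the set of nodes on an infinite branch of $T$. For $t\in Z$, the set $N[t]$ consists of $t$ and the sets $Q_{s,t}$ with $s$ incomparable with $t$. Any two nodes of $Z$ are comparable, so condition (i) of Lemma~\ref{lsuf} holds.

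To check (ii), fix a finite set $F$. By (i), for all but finitely many $t\in Z$ the set $F$ misses $P_y$ for every $y\in N[t]$. Take such a $t$, and let $C\subs F\cup N[t]$ be a clique with at least two elements that meets $N[t]$. Then $C$ contains a vertex $y$ of some $Q_{s,t}$, and $C$ misses $P_y$. Hence $C\subs Q_{s,t}\cup\{s,t,o\}$, which gives $|C|\leqslant n-2$. Lemma~\ref{lsuf} completes the proof.
\end{proof}

\begin{wn}
Let $n\geqslant4$. For every $\alpha<\omega_1$, some $\alpha$-injective $K_n$-free graph is not a co-retract of $H_n$.
\end{wn}

\begin{proof}
Otherwise, by Theorem~\ref{tmain}, $X_T$ would be $\alpha$-injective exactly when $T$ is ill-founded. Proposition~\ref{pborel} would then make the set of ill-founded trees Borel.
\end{proof}

\begin{wn}\label{cgraphs}
Let $G$ be a countably infinite ultrahomogeneous graph. The graphs isomorphic to retracts of $G$ form a complete analytic set if $G\cong\overline H_n$ for some $n\geqslant4$, and a Borel set otherwise.
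\end{wn}

\begin{proof}
By the theorem of Lachlan and Woodrow~\cite{LW}, $G$ is the random graph, some $H_n$ or $\overline H_n$, a disjoint union of cliques of equal size, or the complement of such a union. The results of~\cite{BD} and~\cite{Mud} quoted in the introduction give Borel descriptions for the random graph and for $H_n$. Theorems~\ref{tthree} and~\ref{tfour} deal with $\overline H_n$.

A retraction of a union of cliques maps each component meeting its image injectively into itself, and therefore fixes that component. So the retracts are the nonempty unions of components. A retraction never sends a vertex to one of its neighbours, so the retracts of a complete multipartite graph are the subgraphs meeting every part. Both descriptions give Borel sets of isomorphic copies.
\end{proof}

\subsection{A class with pushouts}

We now keep \hh3 and drop \hh2. Consider structures with symmetric binary relations $B\subs A$ and a ternary relation $S$, where $A$ is reflexive and $B$ is irreflexive. The \emph{graph} of such a structure is defined by letting $u\simeq v$ mean $\langle u,v\rangle\in A\setminus B$. Let $\fF$ be the class of finite structures whose graph is $K_4$-free and in which $S(u,v,v')$ implies $u\not\simeq v$.

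If two members of $\fF$ intersect in a common substructure, their union, with no new tuples, belongs to $\fF$. This union is a pushout in the category of homomorphisms. Hence $\fF$ is a \fra\ class satisfying \hh1 and \hh3. Let $V$ be its limit.

\begin{tw}\label{tfree}
The structures isomorphic to retracts of $V$ form a complete analytic set.
\end{tw}

\begin{proof}
Every $K_4$-free one-vertex extension of the graph of a member of $\fF$ comes from an extension in $\fF$. So the graph of $V$ is $H_4$. Also, whenever $u\not\simeq v$ in $V$, some $v'$ satisfies $S(u,v,v')$.

For a $K_4$-free graph $X$, define a structure $X^+$ with graph $X$ by
$$A=X^2,\qquad B=\{\langle u,v\rangle:u\not\simeq v\},\qquad S=B\times X.$$
Every homomorphism $V\to X^+$ is separating, because it preserves $S$. Conversely, every separating map from a member of $\fF$ to $X^+$ is a homomorphism.

Let $X_T$ be as in Theorem~\ref{tfour}, with $n=4$. If $X_T^+$ is isomorphic to a retract of $V$, then $X_T$ is a co-retract of $H_4$, so $T$ is ill-founded.

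If $T$ is ill-founded, consider the partial retractions onto $X_T^+$ which, on the level of graphs, belong to the family $\Pee$ from the proof of Lemma~\ref{lsuf}. We check that they form an extensible family. A vertex is added exactly as in that proof. To raise the index to $m$, equip $w\cup x_m$ with the relations of $w$ and of $x_m^+$, and add to $A$ the remaining edges of $w^*$ on this set. The result belongs to $\fF$, extends both $w$ and $x_m^+$, and has the required graph. By Theorem~\ref{tmain}, $X_T^+$ is isomorphic to a retract of $V$.

Thus $T\mapsto X_T^+$ is a continuous reduction of the set of ill-founded trees.
\end{proof}

\subsection{Classes for which injectivity suffices}

Call a countable ultrahomogeneous relational structure $U$ \emph{tame} if its age satisfies \hh2 and every $\fK$-injective substructure of $U$ is isomorphic to a retract of $U$. Here $\fK$ consists of the embeddings between members of the age. Theorem~\ref{tweak} gives a sufficient condition for tameness. It is natural to ask for an axiom that is also necessary, and we show that no axiom of a similar kind exists.

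\begin{tw}\label{tpairs}
For a suitable countable relational language, the tame structures on a fixed countably infinite set form a $\mathbf\Pi^1_2$-complete set. This remains true relative to the ultrahomogeneous structures whose ages satisfy \hh2.
\end{tw}

\begin{proof}
Ultrahomogeneity, \hh2 and injectivity are Borel conditions, and being isomorphic to a retract is analytic. So tameness is $\mathbf\Pi^1_2$.

For a tree $T$ on $2\times\omega$, let $\operatorname{pr}T$ be the set of $r\in2^\omega$ such that $\langle r,y\rangle$ is a branch of $T$ for some $y\in\omega^\omega$. The set of trees with $\operatorname{pr}T=2^\omega$ is $\mathbf\Pi^1_2$-complete. Indeed, every $\mathbf\Pi^1_2$ subset of $\omega^\omega$ has the form
$$\{z:(\forall r\in2^\omega)(\exists y\in\omega^\omega)\ \langle z,r,y\rangle\text{ is a branch of }T'\}$$
for some tree $T'$, and the section of $T'$ at $z$ depends continuously on $z$. It therefore suffices to construct, continuously in $T$, an ultrahomogeneous structure $U_T$ satisfying \hh2 that is tame if and only if $\operatorname{pr}T=2^\omega$.

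\emph{The structure.} Let $D$ consist of distinct points $a_k$, $b_{k,i}$, $c_{k,\varepsilon}$, $d_k$, where $k,i\in\omega$ and $\varepsilon\in2$. For $E\subs\omega\times2$, let $g_E\colon D\to D$ send $c_{k,\varepsilon}$ to $d_k$ when $\langle k,\varepsilon\rangle\notin E$, and fix all other points. For $y\in\omega^\omega$, let $g_{E,y}$ agree with $g_E$ except that it sends each $a_k$ to $b_{k,y(k)}$. Call $\langle E,y\rangle$ \emph{admissible} if $E$ is the graph of a partial function and
\begin{equation}\label{eadm}
\langle s\rest k,y\rest k\rangle\in T\quad\text{whenever }1\leqslant k\leqslant m,\ s\in2^m,\ s\subs E,\ \max_{j<k}y(j)<m.
\end{equation}
Let $M$ consist of all $g_E$ and all $g_{E,y}$ with $\langle E,y\rangle$ admissible. Admissibility is preserved when $E$ is made smaller, and
$$g_Eg_{E'}=g_{E\cap E'},\qquad g_{E'}g_{E,y}=g_{E,y}g_{E'}=g_{E',y'}g_{E,y}=g_{E\cap E',y}.$$
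So $M$ is a monoid of idempotent maps. It is closed under pointwise limits, since a failure of admissibility is witnessed by finitely many values.

Let $U_T$ be the set $D$ with one relation $\{g(\bar u):g\in M\}$ for each nonempty finite tuple $\bar u$ from $D$. A map from a finite subset of $D$ to $D$ is a homomorphism if and only if it extends to a member of $M$. Hence the age satisfies \hh2, and the endomorphisms of $U_T$ are the members of $M$. If $g\in M$ and $g(u)\ne u$, then $g(u)$ is fixed by all of $M$. It follows that the only embeddings between substructures are inclusions. In particular, $U_T$ is ultrahomogeneous.

\emph{Continuity.} For a finite partial map $f$ on $D$, put
$$E_f=\{\langle k,\varepsilon\rangle:f(c_{k,\varepsilon})=c_{k,\varepsilon}\}.$$
Let $y_f(k)=i$ if $f(a_k)=b_{k,i}$, and let $y_f(k)=|E_f|$ if there is no such $i$. We claim:
\begin{enumerate}
\item[($*$)] If $f\subs g_{E,y}$ with $\langle E,y\rangle$ admissible, then $f\subs g_{E_f,y_f}$ and $\langle E_f,y_f\rangle$ is admissible.
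\end{enumerate}
The inclusion is clear, and $E_f\subs E$. If $s\in2^m$ and $s\subs E_f$, then $m\leqslant|E_f|$. So $y_f(j)<m$ forces $a_j\in\dom f$ and $y_f(j)=y(j)$. Thus~\eqref{eadm} for $\langle E_f,y_f\rangle$ follows from~\eqref{eadm} for $\langle E,y\rangle$, which proves ($*$).

The admissibility of $\langle E_f,y_f\rangle$ depends on only finitely many nodes of $T$. By ($*$), the map $T\mapsto U_T$ is continuous.

\emph{The injective substructures.} Let $Y_E$ consist of all $b_{k,i}$, all $d_k$, and the $c_{k,\varepsilon}$ with $\langle k,\varepsilon\rangle\in E$. Let $X_E=Y_E\cup\{a_k:k\in\omega\}$. Each $X_E$ is the image of $g_E$, so it is a retract.

Let $X\subs D$ be $\fK$-injective. Extending the empty map shows that $X$ contains all $b_{k,i}$ and $d_k$. A member of $M$ that fixes some $a_j$, or fixes both $c_{j,0}$ and $c_{j,1}$, fixes every $a_k$. So if $X$ contains some $a_j$ or such a pair, then extending the identity on these points shows that $X$ contains every $a_k$. Hence either $X=X_E$ for some $E$, or $X=Y_E$ for a partial function $E$.

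Conversely, let $E$ be a partial function and let $f$ be a homomorphism from a finite set into $Y_E$. Then $E_f\subs E$ and $f\subs g_{E_f,y_f}$. The pair $\langle E_f,y_f\rangle$ is admissible: this follows from ($*$) if $\dom f$ contains some $a_k$, and otherwise~\eqref{eadm} holds vacuously. So $f$ extends to an endomorphism with image in $Y_E$. Therefore $Y_E$ is $\fK$-injective.

\emph{Conclusion.} Since embeddings are inclusions, $Y_E$ is isomorphic to a retract if and only if $\langle E,y\rangle$ is admissible for some $y$. If $\operatorname{pr}T=2^\omega$, extend the partial function $E$ to some $r\in2^\omega$ and choose a branch $\langle r,y\rangle$ of $T$. Then $\langle E,y\rangle$ is admissible, so $U_T$ is tame. If $r\notin\operatorname{pr}T$, then no pair $\langle r,y\rangle$ is admissible, because $m$ in~\eqref{eadm} can be taken arbitrarily large. Then $Y_r$ is $\fK$-injective and not isomorphic to a retract, so $U_T$ is not tame.
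\end{proof}

Unlike Theorems~\ref{tfour} and~\ref{tfree}, this proof uses an infinite language. We do not know whether tameness is simpler for finite relational languages.

\end{document}
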